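\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\clD}{\overline{\D_\A(N)}}

\begin{document}

\title[The approximate multivariate carpenter theorem]{A short proof of the approximate multivariate carpenter theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kennedy and Skoufranis showed that a partition of unity in a MASA of an infinite-dimensional factor is, up to a small error in norm, the diagonal of a partition of unity made of projections. We give a short proof of this theorem and of their two main Schur-Horn theorems for normal operators. In types I$_\infty$ and III, we turn a Naimark dilation into a unitary by changing it on a projection with small diagonal. In type II, we take increments along a chain of projections with nearly scalar diagonals. Both the projection and the chain come from a Fourier matrix.
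\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the diagonals of normal operators in von Neumann factors. If $\A$ is a maximal abelian self-adjoint subalgebra (MASA) of a factor $\fM$ and $E:\fM\to\A$ is a conditional expectation, then $E(T)$ plays the role of the diagonal of $T$. The question is the following.

\begin{problem}[Approximate Schur-Horn]
For a normal operator $N\in\fM$, describe the norm closure $\clD$ of
\[
\D_\A(N)=\{E(U^*NU)\mid U\in\fM\text{ unitary}\}.
\]
\end{problem}

For self-adjoint matrices the answer is the majorization theorem of Schur \cite{Schur} and Horn \cite{Horn}. Its infinite-dimensional theory includes Neumann's approximate theorem \cite{Neumann}, Kadison's Carpenter Theorem \cite{Kadison}, and Ravichandran's work on II$_1$ factors \cite{Rav}. For normal operators, Kennedy and Skoufranis \cite{KS} proved the next two results. Here $\Hil$ is a separable infinite-dimensional Hilbert space and $\sigma_e$ is the essential spectrum.

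\begin{thm}\label{thm:BH}
Let $N\in\B(\Hil)$ be normal and let $\A$ be a MASA in $\B(\Hil)$. Assume either that $\A$ is continuous, or that $\A$ is discrete and $\sigma(N)\subseteq\conv\sigma_e(N)$. Then
\[
\clD=\{A\in\A\mid\sigma(A)\subseteq\conv\sigma_e(N)\}.
\]
\end{thm}

\begin{thm}\label{thm:three}
Let $\A$ be a MASA in a II$_1$ factor $(\fM,\tau)$, with trace-preserving expectation $E$. If the spectrum of a normal operator $N\in\fM$ consists of three non-collinear points, then
\[
\clD=\{A\in\A\mid\tau(A)=\tau(N),\ \sigma(A)\subseteq\conv\sigma(N)\}.
\]
\end{thm}

Both are deduced in \cite{KS} from the central theorem of that paper. We state it with slightly weaker hypotheses, allowing every MASA and every expectation in $\B(\Hil)$.

\begin{thm}[Approximate Multivariate Carpenter Theorem]\label{thm:main}
Let $\A$ be a MASA in a factor $\fM$ and let $E:\fM\to\A$ be a conditional expectation. Assume either that $\fM=\B(\Hil)$, or that $\fM$ is of type II or III and $E$ is normal. Given positive operators $A_1,\dots,A_n\in\A$ with sum $I$ and $\epsilon>0$, there are pairwise orthogonal projections $P_1,\dots,P_n\in\fM$ such that
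\begin{enumerate}
\item $P_1+\dots+P_n=I$,
\item $\|E(P_k)-A_k\|<\epsilon$ for all $k$,
\item $\sigma(P_k)=\sigma_e(P_k)$ for all $k$ when $\fM=\B(\Hil)$, and
\item $\tau(P_k)=\tau(A_k)\in[0,\infty]$ for all $k$ when $\fM$ is of type II with trace $\tau$.
\end{enumerate}
\end{thm}

The proof in \cite{KS} has five cases, two of which carry most of the difficulty. For the discrete MASA, finitely many exceptional diagonal entries are absorbed by a series of perturbations and a two-stage matrix construction. For II$_1$ factors, irrational traces are reached through an infinite sequence of rational approximations.

Other routes to these cases are known. Massey and Ravichandran \cite{MR}, extending work of Bhat and Ravichandran \cite{BR}, independently obtained an exact theorem for tuples with finite spectrum in II$_1$ factors, by a double induction. In $\B(\Hil)$, Bourin and Lee \cite{BL} derived Theorem \ref{thm:BH} from Bourin's pinching theorem \cite{Bourin}. The discrete case of Theorem \ref{thm:main} also follows from a theorem of M\"uller and Tomilov \cite[Theorem 1.2]{MT} on diagonals of tuples. These results give more than is needed here. The last two rest on infinite recursive constructions, in which one must ensure that the chosen subspaces or vectors span $\Hil$.

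Our proof uses no recursion, no rational approximation and none of these theorems. It rests on the observation that a change made on a projection with small diagonal has little effect on diagonals. In types I$_\infty$ and III, Naimark's dilation solves the problem exactly with an isometry in place of a unitary, and one such change makes the isometry unitary (Proposition \ref{prop:isometry}). In particular, discrete and continuous MASAs need not be distinguished. In type II, we split a corner into many projections with small scalar diagonal. We can then cut inside these projections to obtain any prescribed traces.

The three lemmas of Section \ref{sec:background} are known. The Fourier matrix is also the basic tool of \cite{KS}, and compressions obtained by dilation also appear in \cite{Bourin,MT}. Our chain of projections is an approximate substitute for the diffuse algebra orthogonal to $\A$ used by Argerami and Massey \cite{AM}, and it exists for every MASA. The contribution of this paper is Proposition \ref{prop:isometry}, the interpolation in Section \ref{sec:II}, and the short proofs that they allow.

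Section \ref{sec:carpenter} contains the proof of Theorem \ref{thm:main}, and Section \ref{sec:SH} the proofs of Theorems \ref{thm:BH} and \ref{thm:three}. We do not revisit the supplementary results of \cite{KS}, such as those on UHF and Cuntz algebras.

\section{Background and Preliminaries}\label{sec:background}

Throughout, $\fM$ is a factor, $\A$ is a MASA in $\fM$, and $E:\fM\to\A$ is a conditional expectation. Thus $E$ is a unital positive $\A$-bimodule map. A \emph{partition of unity} is a finite family of positive operators with sum $I$.

We use only textbook facts about von Neumann algebras \cite{KR,Takesaki}. In particular, all infinite projections in a $\sigma$-finite (that is, countably decomposable) factor are equivalent, and so are finite projections of equal trace in a type II factor. Also, a normal positive functional on an abelian von Neumann algebra without minimal projections takes equal values on some $m$ projections with sum $I$, for every $m\in\bN$.

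If $Q\in\A$ is a non-zero projection, then $\A Q$ is a MASA in $Q\fM Q$, and $E$ restricts to an expectation onto it. It follows that a minimal projection of $\A$ is minimal in $\fM$. If $\{Q_j\}$ is any family of projections in $\A$ with sum $I$, then $E(T)Q_j=E(Q_jTQ_j)$, and so, whether or not $E$ is normal,
\begin{equation}\label{eq:patch}
\|E(T)\|=\sup_j\|E(Q_jTQ_j)\|\qquad(T\in\fM).
\end{equation}

The first lemma is a form of \cite[Theorem 2.1]{KS}.

\begin{lem}\label{lem:fourier}
If a non-zero projection $Q$ is a sum of $m$ equivalent projections belonging to $\A$, then $Q$ is a sum of $m$ equivalent projections $F_1,\dots,F_m\in\fM$ with $E(F_r)=Q/m$ for all $r$.
\end{lem}

\begin{proof}
Choose matrix units $\{e_{ab}\}_{a,b=1}^m$ in $\fM$ such that the $e_{aa}$ are the given projections. For $a\ne b$ we have $E(e_{ab})=e_{aa}E(e_{ab})e_{bb}=0$. Let
\[
F_r=\frac1m\sum_{a,b=1}^m e^{2\pi i r(a-b)/m}\,e_{ab}.
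\]
In this copy of the $m\times m$ matrices, the $F_r$ are the rank-one projections onto the Fourier basis. Hence they are equivalent and have sum $Q$, and $E(F_r)=\frac1m\sum_a e_{aa}=Q/m$.
\end{proof}

The second is the finite case of Naimark's dilation theorem \cite{Naimark}.

\begin{lem}\label{lem:naimark}
Let $R_1,\dots,R_n\in\fM$ be pairwise orthogonal projections, each equivalent to $I$, and let $\{A_k\}_{k=1}^n$ be a partition of unity in $\fM$. There is an isometry $V\in\fM$ with $(\sum_kR_k)V=V$ and $V^*R_kV=A_k$ for all $k$.
\end{lem}

\begin{proof}
Choose isometries $S_k\in\fM$ with $S_kS_k^*=R_k$, and take $V=\sum_kS_kA_k^{1/2}$.
\end{proof}

The third is well known, and is trivial when $\fM$ is of type II$_1$ or is $\sigma$-finite of type III. It is the only place where normality of $E$ enters the proof of Theorem \ref{thm:main}.

\begin{lem}\label{lem:corner}
If $E$ is normal, then every non-zero projection $Q\in\A$ dominates a non-zero projection of $\A$ that is $\sigma$-finite in $\fM$. If $\fM$ is of type II, this projection can be chosen finite.
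\end{lem}

\begin{proof}
Take a normal state $\psi$ on $\A$ with $\psi(Q)=1$. The normal state $\psi\circ E$ is invariant under conjugation by the unitaries of $\A$. Its support therefore commutes with $\A$, and so belongs to $\A$. This support is $\sigma$-finite and lies under $Q$.

In type II, we have $\psi\circ E=\tau(H\,\cdot\,)$ for a unique positive $H\in L^1(\fM,\tau)$. By uniqueness, the spectral projections of $H$ also belong to $\A$. For small $t>0$, the one corresponding to $(t,\infty)$ is non-zero, lies under $Q$, and has trace at most $1/t$.
\end{proof}

\section{The Approximate Multivariate Carpenter Theorem}\label{sec:carpenter}

\subsection{Factors of type I$_\infty$ and III}

We first show that isometries and unitaries produce the same approximate diagonals.

\begin{prop}\label{prop:isometry}
Let $\fM$ be $\B(\Hil)$ or a $\sigma$-finite type III factor. For every isometry $V\in\fM$ and every $m\in\bN$ there is a unitary $U\in\fM$ such that
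\[
\|E(U^*TU)-E(V^*TV)\|\le\frac{4\|T\|}{\sqrt m}\qquad(T\in\fM).
\]
\end{prop}

\begin{proof}
Since $I$ is not a finite sum of minimal projections of $\fM$, the algebra $\A$ is infinite-dimensional. So it contains an infinite sequence of non-zero projections with sum $I$. Grouping these into $m$ infinite classes, we write $I$ as a sum of $m$ infinite, hence equivalent, projections of $\A$. By Lemma \ref{lem:fourier}, there is an infinite projection $F\in\fM$ with $E(F)=I/m$.

The projection $I-V(I-F)V^*$ dominates $VFV^*$, so it is infinite too. Choose a partial isometry $W\in\fM$ with $W^*W=F$ and $WW^*=I-V(I-F)V^*$. Then
\[
U=V(I-F)+W
\]
is a unitary. The difference $X=U-V$ satisfies $X=XF$ and $\|X\|\le2$, so $X^*X\le4F$. For a character $\chi$ of $\A$, the Cauchy-Schwarz inequality for the state $\varphi=\chi\circ E$ gives
\begin{align*}
|\varphi(U^*TU-V^*TV)|&=|\varphi(X^*TU)+\varphi(V^*TX)|\\
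&\le2\|T\|\,\varphi(X^*X)^{1/2}\le4\|T\|\,\varphi(F)^{1/2}.
\end{align*}
Since $\varphi(F)=1/m$, taking the supremum over $\chi$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} in types I$_\infty$ and III]
Suppose first that $\fM$ is $\sigma$-finite. Write $I$ as a sum of infinite projections $R_1,\dots,R_n$, and take $V$ from Lemma \ref{lem:naimark}, so that $E(V^*R_kV)=A_k$. Apply Proposition \ref{prop:isometry} with $4/\sqrt m<\epsilon$. The projections $P_k=U^*R_kU$ satisfy (1) and (2). In $\B(\Hil)$ they satisfy (3), because $P_k$ has infinite rank and $I-P_k$ is zero or has infinite rank.

For a general type III factor, Lemma \ref{lem:corner} and Zorn's lemma give non-zero $\sigma$-finite projections $Q_j\in\A$ with sum $I$. Apply the first case to $\{A_kQ_j\}_{k=1}^n$ in each $Q_j\fM Q_j$ with error $\epsilon/2$, sum the resulting projections over $j$, and use \eqref{eq:patch}.
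\end{proof}

\subsection{Factors of type II}\label{sec:II}

One argument covers both II$_1$ and II$_\infty$ factors.

\begin{proof}[Proof of Theorem \ref{thm:main} in type II]
Fix $m>3/\epsilon$. Take a maximal orthogonal family of non-zero finite projections $Q_j\in\A$ such that the spectrum of each $A_kQ_j$ in $\A Q_j$ has diameter at most $1/m$. Then $\sum_jQ_j=I$. Otherwise we could enlarge the family, by applying Lemma \ref{lem:corner} to the complement and cutting down by spectral projections of $A_1,\dots,A_n$.

Fix $Q=Q_j$ and put $\alpha_k=\tau(A_kQ)/\tau(Q)$. These numbers are non-negative, have sum $1$, and satisfy
\begin{equation}\label{eq:scalar}
\|A_kQ-\alpha_kQ\|\le1/m.
\end{equation}
Since $\A$ has no minimal projections, $Q$ is a sum of $m$ projections of $\A$ of equal trace. Let $F_1,\dots,F_m$ be given by Lemma \ref{lem:fourier}. Each $F_r\fM F_r$ is a II$_1$ factor and $\tau(F_r)=\tau(Q)/m$. Hence the partial sums of the $F_r$ can be interpolated by an increasing family of projections $\{G(t)\}_{0\le t\le1}$ with
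\[
\tau(G(t))=t\,\tau(Q)\quad\text{and}\quad G(r/m)=F_1+\dots+F_r\quad(0\le r\le m).
\]
If $\frac{r-1}m\le t\le\frac rm$, then $\frac{r-1}mQ\le E(G(t))\le\frac rmQ$ by positivity of $E$. Therefore
\begin{equation}\label{eq:chain}
\|E(G(t))-tQ\|\le1/m\qquad(0\le t\le1).
\end{equation}
Put $t_0=0$ and $t_k=\alpha_1+\dots+\alpha_k$, and let
\[
P_{k,j}=G(t_k)-G(t_{k-1})\qquad(1\le k\le n).
\]
These are pairwise orthogonal projections with sum $Q_j$. By construction and by \eqref{eq:scalar} and \eqref{eq:chain},
\[
\tau(P_{k,j})=\tau(A_kQ_j)\quad\text{and}\quad\|E(P_{k,j})-A_kQ_j\|\le3/m.
\]

The projections $P_k=\sum_jP_{k,j}$ satisfy (1). They satisfy (2) by \eqref{eq:patch} applied to $P_k-A_k$, and (4) by normality of $\tau$.
\end{proof}

\section{Schur-Horn Theorems for Normal Operators}\label{sec:SH}

We start with the standard necessary condition. The spectrum of $A\in\A$ is the set of values $\chi(A)$ at the characters $\chi$ of $\A$. Each functional $T\mapsto\chi(E(U^*TU))$ is a state, so it maps the normal operator $N$ into the compact set $\conv\sigma(N)$. Passing to norm limits gives
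\begin{equation}\label{eq:necessary}
\sigma(A)\subseteq\conv\sigma(N)\qquad\text{for all }A\in\clD.
\end{equation}

\subsection{Factors of type I$_\infty$ and III}

Let $\sigma_e(N)$ be the set of $z\in\bC$ such that the spectral projection of $N$ for every open disc centred at $z$ is infinite. In $\B(\Hil)$ this is the usual essential spectrum, and in a type III factor it is $\sigma(N)$.

\begin{prop}\label{prop:sufficient}
Let $\fM$ be $\B(\Hil)$ or a $\sigma$-finite type III factor, and let $N\in\fM$ be normal. If $A\in\A$ and $\sigma(A)\subseteq\conv\sigma_e(N)$, then $A\in\clD$.
\end{prop}

\begin{proof}
By norm approximation, we may assume that $\sigma(A)$ is finite. Writing each of its points as a convex combination of points of $\sigma_e(N)$, we get $A=\sum_{k=1}^nz_kA_k$, where the $z_k\in\sigma_e(N)$ are distinct and $\{A_k\}_{k=1}^n$ is a partition of unity in $\A$.

Let $\delta>0$ be so small that the open discs of radius $\delta$ about the $z_k$ are disjoint. The corresponding spectral projections $R_k$ of $N$ are infinite and pairwise orthogonal, so Lemma \ref{lem:naimark} provides an isometry $V$. Since $(\sum_kR_k)V=V$,
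\[
\|V^*NV-A\|=\Big\|V^*\Big(\sum_k(N-z_kI)R_k\Big)V\Big\|\le\delta.
\]
Thus $\|E(V^*NV)-A\|\le\delta$, and $E(V^*NV)\in\clD$ by Proposition \ref{prop:isometry}. Now let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BH}]
One inclusion is Proposition \ref{prop:sufficient}. For a discrete MASA, the other follows from \eqref{eq:necessary} and the hypothesis on $N$.

For a continuous MASA, we recall why $E$ vanishes on compact operators \cite[Remark 5]{KadSing}. Let $R$ be the rank-one projection onto a unit vector $\xi$. For each $m$ there are projections $Q_1,\dots,Q_m\in\A$ with sum $I$ and $\|Q_j\xi\|^2=1/m$, so $\|E(R)\|\le1/m$ by \eqref{eq:patch}. Hence $E(R)=0$, and such projections $R$ span a dense subspace of the compact operators. The states used to prove \eqref{eq:necessary} therefore factor through the Calkin algebra, and so they map $N$ into $\conv\sigma_e(N)$.
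\end{proof}

Proposition \ref{prop:sufficient} and \eqref{eq:necessary} also give the type III Schur-Horn theorem of \cite{KS} for $\sigma$-finite factors.

\begin{cor}
If $N$ is a normal operator in a $\sigma$-finite type III factor, then
\[
\clD=\{A\in\A\mid\sigma(A)\subseteq\conv\sigma(N)\}.
\]
\end{cor}

\begin{rem}
For a continuous MASA in $\B(\Hil)$, our proof of Theorem \ref{thm:main} can be made exact. Take an infinite sequence of non-zero projections $Q_j\in\A$ with sum $I$ and unit vectors $\xi_j\in Q_j\Hil$, and let $F$ project onto the closed span of the $\xi_j$. Each $Q_jFQ_j$ has rank one, so $E(F)=0$ by \eqref{eq:patch}. Using this $F$ in the proof of Proposition \ref{prop:isometry} gives $E(U^*TU)=E(V^*TV)$ for all $T$, and hence $E(P_k)=A_k$. The lifting of a single positive contraction to a projection in this setting is due to Akemann and Anderson \cite{AA}.
\end{rem}

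\subsection{Factors of type II$_1$}

As in \cite{KS,MR}, the passage from Theorem \ref{thm:main} to Theorem \ref{thm:three} uses the uniqueness of barycentric coordinates.

\begin{proof}[Proof of Theorem \ref{thm:three}]
One inclusion follows from \eqref{eq:necessary} and $\tau\circ E=\tau$. For the other, write $\sigma(N)=\{z_1,z_2,z_3\}$, and let $b_k:\bC\to\mathbb R$ be the real-affine function that is $1$ at $z_k$ and $0$ at the other two points. Then $\sum_kb_k(z)=1$ and $\sum_kz_kb_k(z)=z$ for all $z$, and $b_k\ge0$ on $\conv\sigma(N)$.

Suppose that $A\in\A$ satisfies $\sigma(A)\subseteq\conv\sigma(N)$ and $\tau(A)=\tau(N)$. The operators $A_k=b_k(A)$ form a partition of unity in $\A$ with $A=\sum_kz_kA_k$, and $R_k=b_k(N)$ is the spectral projection of $N$ at $z_k$. Since $b_k$ is affine,
\[
\tau(A_k)=b_k(\tau(A))=b_k(\tau(N))=\tau(R_k).
\]
Given $\epsilon>0$, take $P_1,P_2,P_3$ from Theorem \ref{thm:main}. By (4), each $P_k$ is equivalent to $R_k$. Adding the three partial isometries gives a unitary $U$ with $U^*R_kU=P_k$ for all $k$. Hence
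\[
\|E(U^*NU)-A\|\le\sum_k|z_k|\,\|E(P_k)-A_k\|\le\epsilon\sum_k|z_k|.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} C. A. Akemann and J. Anderson, \emph{Lyapunov theorems for operator algebras}, Mem. Amer. Math. Soc. \textbf{94} (1991), no. 458.

\bibitem{AM} M. Argerami and P. Massey, \emph{Towards the carpenter's theorem}, Proc. Amer. Math. Soc. \textbf{137} (2009), 3679--3687.

\bibitem{BR} B. V. R. Bhat and M. Ravichandran, \emph{The Schur-Horn theorem for operators with finite spectrum}, Proc. Amer. Math. Soc. \textbf{142} (2014), 3441--3453.

\bibitem{Bourin} J.-C. Bourin, \emph{Compressions and pinchings}, J. Operator Theory \textbf{50} (2003), 211--220.

\bibitem{BL} J.-C. Bourin and E.-Y. Lee, \emph{Pinchings and positive linear maps}, J. Funct. Anal. \textbf{270} (2016); arXiv:1505.02341.

\bibitem{Horn} A. Horn, \emph{Doubly stochastic matrices and the diagonal of a rotation matrix}, Amer. J. Math. \textbf{76} (1954), 620--630.

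\bibitem{Kadison} R. V. Kadison, \emph{The Pythagorean theorem, I and II}, Proc. Natl. Acad. Sci. USA \textbf{99} (2002), 4178--4184 and 5217--5222.

\bibitem{KR} R. V. Kadison and J. R. Ringrose, \emph{Fundamentals of the theory of operator algebras, II}, Academic Press, 1986.

\bibitem{KadSing} R. V. Kadison and I. M. Singer, \emph{Extensions of pure states}, Amer. J. Math. \textbf{81} (1959), 383--400.

\bibitem{KS} M. Kennedy and P. Skoufranis, \emph{The Schur-Horn problem for normal operators}, Proc. Lond. Math. Soc. (3) \textbf{111} (2015); arXiv:1501.06457.

\bibitem{MR} P. Massey and M. Ravichandran, \emph{Multivariable Schur-Horn theorems}, Proc. Lond. Math. Soc. (3) \textbf{112} (2016); arXiv:1411.4457.

\bibitem{MT} V. M\"uller and Yu. Tomilov, \emph{Diagonals of operators and Blaschke's enigma}, Trans. Amer. Math. Soc. \textbf{372} (2019); arXiv:1805.08188.

\bibitem{Naimark} M. A. Naimark, \emph{On a representation of additive operator set functions}, C. R. (Doklady) Acad. Sci. URSS \textbf{41} (1943), 359--361.

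\bibitem{Neumann} A. Neumann, \emph{An infinite-dimensional version of the Schur-Horn convexity theorem}, J. Funct. Anal. \textbf{161} (1999), 418--451.

\bibitem{Rav} M. Ravichandran, \emph{The Schur-Horn theorem in von Neumann algebras}, arXiv:1209.0909.

\bibitem{Schur} I. Schur, \emph{\"Uber eine Klasse von Mittelbildungen mit Anwendungen auf die Determinantentheorie}, Sitzungsber. Berl. Math. Ges. \textbf{22} (1923), 9--20.

\bibitem{Takesaki} M. Takesaki, \emph{Theory of operator algebras, I and II}, Springer, 1979 and 2003.

\end{thebibliography}

\end{document}
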